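\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cl}{\mathrm{cl}}
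\newcommand{\aug}{\mathfrak{a}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A Witt presentation for double Steinberg coinvariants in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\SL_n(F)$-coinvariants of $\St_n(F)\otimes\St_n(F)$ for every field $F$ and every $n$. They are the quotient of $\Z[F^\times]$ by one explicit family of relations, which for $n=2$ is Witt's relation. We deduce that they are an extension of $\Z$ or of the Grothendieck--Witt ring, according to the parity of $n$, by a nil ideal of bounded exponent. We also compute them for finite fields, prove an analogue of Springer's theorem for discretely valued fields, and find the integral indecomposables of the graded algebra that they form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\St_n(F)$ denote the Steinberg module of a field $F$, and let $\St_n^2(F)\coloneqq\St_n(F)\otimes\St_n(F)$ be the \emph{double Steinberg module}. Galatius, Kupers, and Randal-Williams showed that its $\GL_n(F)$-coinvariants are $\Z$ \cite{GKRW}. The coinvariants for the special linear group,
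\[\A_n(F)\coloneqq\St^2_n(F)_{\SL_n(F)},\]
depend on the arithmetic of $F$. Abdelnaim, Chan, Kupers, Sroka, and Scalamandre identified $\A_2(F)$ with the Grothendieck--Witt group $\GW(F)$ \cite[Theorem A]{ACKSS}. For $n>2$ they obtained upper bounds: $\A_n(F)$ is a cyclic $\Z[F^\times/(F^\times)^n]$-module, and it is the sum of $\Z$ and an $n$-torsion group when $-1$ is an $n$th power \cite[Theorem B]{ACKSS}.

\medskip

Here we determine $\A_n(F)$ for all $n$. Let $\Lambda\coloneqq\Z[F^\times]$, with basis elements $\gen{a}$ and augmentation ideal $\aug$, and put $\epsilon\coloneqq\gen{-1}$. For distinct nonzero $x_1,\dots,x_n\in F$ define $R(x_1,\dots,x_n)\in\Lambda$ by $R(\varnothing)=1$ and
\begin{equation}\label{eq:R}
R(x_1,\dots,x_n)\coloneqq\sum_{i=1}^n\epsilon^{n-i}\big(\gen{x_i-x_{i+1}}-\gen{x_i-x_{i-1}}\big)\,R(x_1,\dots,\widehat{x_i},\dots,x_n),
\end{equation}
where $x_{n+1}=0$ and the term $\gen{x_1-x_0}$ is omitted. The same formula makes sense for distinct nonzero polynomials $x_i\in F[t]$, if we let $\gen{f}$ stand for the basis element of $\Lambda$ given by the leading coefficient of $f$.

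\begin{atheorem}\label{thm:A}
If $F$ is infinite, then for every $n\geq1$ there is an isomorphism
\[\A_n(F)\cong\frac{\Z[F^\times]}{\big(R(x_1,\dots,x_n)-1\mid x_1,\dots,x_n\in F^\times\text{ distinct}\big)}.\]
For an arbitrary field the same holds with $x_1,\dots,x_n$ ranging over distinct nonzero elements of $F[t]$.
\end{atheorem}

\begin{example*}
Since $R(\lambda x_1,\dots,\lambda x_n)=\gen{\lambda^n}R(x_1,\dots,x_n)$, the relations imply $\gen{\lambda^n}=1$. For $n=2$ we have $R(a,a+b)=\gen{a(a+b)}+\gen{b(a+b)}-\gen{ab}$. After multiplication by $\gen{a+b}$, the equation $R(a,a+b)=1$ becomes Witt's relation $\gen a+\gen b=\gen{a+b}+\gen{ab(a+b)}$. Thus the case $n=2$ is \cite[Theorem A]{ACKSS}.
\end{example*}

We write $J_n\subseteq\Lambda$ for the ideal of relations in Theorem \ref{thm:A} and regard $\A_n(F)=\Lambda/J_n$ as a commutative ring. Our second result compares these rings for different $n$, and bounds them from both sides.

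\begin{atheorem}\label{thm:B} Let $F$ be any field.
\begin{enumerate}[(i)]
\item We have $J_a+J_b=J_{\gcd(a,b)}$. If $a\equiv b\pmod 2$, then also $J_a\cap J_b=J_{\operatorname{lcm}(a,b)}$.
\item For $n$ odd, the kernel of the surjection $\A_n(F)\to\Z$ is a nil ideal annihilated by $n$. For $n$ even, there is a surjection $\A_n(F)\to\GW(F)$ whose kernel is a nil ideal annihilated by $n/2$.
\item $\A_n(F)$ surjects onto $\Lambda/\sum_{k=1}^n\binom nk\aug^k$, and in particular onto $\Z\oplus F^\times/(F^\times)^n$.
\end{enumerate}
\end{atheorem}

\begin{example*}
By (ii), $\A_n(F)$ is the sum of $\Z$ and an $n$-torsion group whenever $n$ is odd or $-1$ is a square, since in the latter case $2$ annihilates the augmentation ideal of $\GW(F)$. By (iii), the exponents $n$ and $n/2$ cannot be lowered in general.
\end{example*}

For finite fields, and for nonarchimedean local fields whose residue characteristic does not divide $n$, we solve the relations completely. We write $\nu_p$ for the $p$-adic valuation and $\binom nk_\epsilon$ for the Gaussian binomial coefficient evaluated at $\epsilon$.

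\begin{atheorem}\label{thm:C}\,
\begin{enumerate}[(i)]
\item For $F=\F_q$ we have $J_n=\sum_{k=1}^n\binom nk\aug^k$, and
\[\A_n(\F_q)\cong\Z\oplus\bigoplus_{p^i}\big(\Z/p^{\nu_p(n)-i+1}\big)^{p^i-p^{i-1}},\]
where $p^i$ runs over the prime powers greater than $1$ that divide $\gcd(n,q-1)$.
\item If $F$ is a henselian discretely valued field and $n$ is invertible in its residue field $\kappa$, then
\[\A_n(F)\cong\A_n(\kappa)[\varpi]\big/\big({\textstyle\binom nk_\epsilon}(\varpi^k-1)\mid1\leq k\leq n\big).\]
\end{enumerate}
\end{atheorem}

\begin{example*}
We have $\A_3(\F_4)\cong\Z\oplus(\Z/3)^2$ and $\A_4(\F_3)\cong\Z\oplus\Z/4$. For $n=2$, part (ii) is Springer's theorem. If $p$ is an odd prime and $\ell\equiv1\pmod p$ is a prime, then $\A_p(\mathbb Q_\ell)\cong\Z\oplus(\Z/p)^{p^2-1}$, so the first surjection in Theorem \ref{thm:B} (iii) need not be injective.
\end{example*}

Direct sum makes $\bigoplus_{n\geq1}\A_n(F)$ a graded nonunital algebra. Let $Q_n(F)$ be its (underived) indecomposables in degree $n$. These were computed after tensoring with $\mathbb Q$ in \cite[Theorem C]{ACKSS}, where they vanish for $n>2$. The integral answer is as follows, with $\mathrm W(F)=\GW(F)/(1+\epsilon)$ the Witt ring.

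\begin{atheorem}\label{thm:D}
For any field $F$ we have
\[Q_n(F)\cong\begin{cases}
\Z&\text{if $n=1$,}\\
\mathrm W(F)&\text{if $n=2$,}\\
\A_n(F)/(p)&\text{if $n=p^\nu>2$ with $p$ prime,}\\
\A_n(F)/(p,1+\epsilon)&\text{if $n=2p^\nu>2$ with $p$ an odd prime,}\\
0&\text{otherwise.}
\end{cases}\]
The groups in the third line are never zero. Those in the fourth line are nonzero if and only if $F$ admits an ordering.
\end{atheorem}

For infinite $F$, \cite[Theorem D]{ACKSS} identifies $\A_n(F)$ with $H^{E_2}_{n,2n-2}(\mathbf{BSL}(F))$. Our results therefore describe the lowest nonzero $E_2$-homology group of the special linear groups in each rank. We do not interpret $\A_n(F)$ in terms of forms for $n>2$, and for fields such as $\mathbb Q$ we do not extract the full additive structure from the presentation.

\begin{remark*}
Our tools come from the theory of polylogarithms. The embedding of $\St^2$ into a bar construction is due to Miller, Patzt, and Wilson \cite{MPW}. Charlton, Radchenko, and Rudenko \cite{CRR} developed it into a symbol calculus, introduced Steinberg iterated integrals, and proved that these generate $\St^2$ and satisfy shuffle relations. The recursion \eqref{eq:R} has the shape of Goncharov's formula for the symbol of an iterated integral \cite{Gon}. The idea of producing relations by expanding with respect to a linear functional is that of the decomposition relations of Kupers, Rudenko, and Sierra \cite{KRS}, which by a theorem of Aoki \cite{Aok} suffice to present their Goncharov Lie coalgebra. Section \ref{sec:symbols} is an integral account of this material, with proofs; the new results begin in Section \ref{sec:A}. For finite fields, the standard bilinear form on the Steinberg module and its modular reductions are studied in \cite{Gow,Gec}.
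\end{remark*}

\section{Symbols on double Steinberg modules}\label{sec:symbols}

The aim of this section is to construct a generating set of the double Steinberg module that is adapted to a choice of coordinates.

\begin{notation}
Let $V$ be an $F$-vector space of dimension $n$. A \emph{panel} is the set of all complete flags that agree with a given one except possibly in one fixed dimension $0<i<n$. As the group of top cycles of the Tits building, $\St(V)$ consists of the finitely supported integer-valued functions on complete flags whose sum over each panel is zero. In particular $\St(V)=\Z$ if $n\leq1$. By the Solomon--Tits theorem it is generated by the apartment classes
\[[v_1,\dots,v_n]=\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\big(Fv_{\sigma(1)}\subset Fv_{\sigma(1)}+Fv_{\sigma(2)}\subset\cdots\big)\]
of bases of $V$. Concatenation of bases defines a product $\St(A)\otimes\St(B)\to\St(A\oplus B)$. We give $\St^2(V)\coloneqq\St(V)\otimes\St(V)$ the termwise product.
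\end{notation}

\subsection{The symbol}
A \emph{word} of $V$ is a sequence $w=L_1|\cdots|L_n$ of lines, its \emph{letters}, whose direct sum is $V$. We often name a letter by a vector spanning it. A word determines two flags
\[w^+=(L_1\subset L_1+L_2\subset\cdots)\quad\text{and}\quad w^-=(L_n\subset L_n+L_{n-1}\subset\cdots),\]
and this is a bijection from words to pairs of opposite flags.

\begin{definition}
For $z=x\otimes y\in\St^2(V)$ put $z(w)\coloneqq(-1)^{\binom n2}x(w^+)y(w^-)$, and extend additively in $z$. The \emph{symbol} of $z$ is the finite formal sum $s(z)\coloneqq\sum_wz(w)\,w$.
\end{definition}

\begin{lemma}\label{lem:symbol}\,
\begin{enumerate}[(i)]
\item The map $s$ is injective.
\item For $z\in\St^2(A)$ and $z'\in\St^2(B)$, the symbol $s(zz')$ is the shuffle product of $s(z)$ and $s(z')$.
\item Let $z\in\St^2(A\oplus B)$, and let $w$ and $w'$ denote words of $A$ and $B$. For fixed $w'$, the sum $\sum_wz(w|w')\,w$ is the symbol of an element of $\St^2(A)$. For fixed $w$, the sum $\sum_{w'}z(w|w')\,w'$ is the symbol of an element of $\St^2(B)$.
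\item Let $P$ be the plane spanned by two adjacent letters of a word, and fix all other letters. For every $z\in\St^2(V)$ and every line $L\subset P$ we have
\[\sum_{L'\subset P,\ L'\neq L}z(\cdots|L|L'|\cdots)=\sum_{L'\subset P,\ L'\neq L}z(\cdots|L'|L|\cdots).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), view $z$ as a function on pairs of flags $(C,D)$ and suppose it vanishes on opposite pairs. If the relative position $\sigma\in\mathfrak S_n$ of $(C,D)$ is not the longest element, choose a simple reflection $\tau$ such that $\sigma\tau$ is longer than $\sigma$. All other flags in the $\tau$-panel of $D$ have position $\sigma\tau$ relative to $C$. As panel sums vanish, $z(C,D)=0$ by downward induction on the length of $\sigma$.

For (ii), let $a=\dim A$ and $b=\dim B$. The product on $\St$ sends flags $C$ of $A$ and $C'$ of $B$ to the signed sum of their shuffles. The $\sigma$-shuffle of $C,C'$ is opposite to the $\tau$-shuffle of $D,D'$ exactly when $C$ is opposite to $D$, $C'$ is opposite to $D'$, and $\tau$ is the reverse of $\sigma$. The resulting word is the $\sigma$-shuffle of the two words. The signs match because $\operatorname{sgn}(\sigma)\operatorname{sgn}(\tau)=(-1)^{ab}$ and $\binom{a+b}2=\binom a2+\binom b2+ab$.

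For (iii), take $z=x\otimes y$ and fix $w'$. The flag $(w|w')^+$ consists of $w^+$ followed by a fixed chain of subspaces containing $A$. The flag $(w|w')^-$ consists of a fixed flag of $B$ followed by the preimage of $w^-$ under the projection $A\oplus B\to A$. Restricting $x$ and $y$ to the flags with these fixed parts gives two elements of $\St(A)$, whose tensor product has the required symbol up to the sign $(-1)^{ab}$. The other assertion is symmetric.

For (iv), take $z=x\otimes y$. The first flag of $\cdots|L|L'|\cdots$ depends only on $L$ and the second only on $L'$; call them $C_L$ and $D_{L'}$. Each runs through a panel as the line runs through $P$, so both sides equal $-(-1)^{\binom n2}x(C_L)y(D_L)$.
\end{proof}

\begin{definition}
The \emph{Steinberg iterated integral} of a basis $v=(v_1,\dots,v_n)$ of $V$ is
\[\I[v]=\I[v_1,\dots,v_n]\coloneqq[v_1,\dots,v_n]\otimes[v_1-v_2,\dots,v_{n-1}-v_n,v_n]\in\St^2(V).\]
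\end{definition}

\begin{lemma}\label{lem:recursion}
With $v_{n+1}=0$, we have
\[s(\I[v])=\sum_{i=1}^ns(\I[v_1,\dots,\widehat{v_i},\dots,v_n])\,|\,(v_i-v_{i+1})-\sum_{i=2}^ns(\I[v_1,\dots,\widehat{v_i},\dots,v_n])\,|\,(v_i-v_{i-1}).\]
\end{lemma}

\begin{proof}
Put $u_j=v_j-v_{j+1}$. If a word $w|L$ occurs in $s(\I[v])$, then $w$ is a word of the hyperplane $A_i$ spanned by the $v_k$ with $k\neq i$, for some $i$, and $L=Fu_j$ for some $j$. Since $L\not\subset A_i$, we have $j\in\{i,i-1\}$. We now restrict as in the proof of Lemma \ref{lem:symbol} (iii). The first factor of $\I[v]$ restricts to $(-1)^{n-i}[v_1,\dots,\widehat{v_i},\dots,v_n]$. The second restricts to $(-1)^{j-1}$ times the projection of $[u_1,\dots,\widehat{u_j},\dots,u_n]$ to $A_i$ along $u_j$. This projection sends $v_i$ to $v_{i+1}$ if $j=i$ and to $v_{i-1}$ if $j=i-1$, and in both cases yields the second factor of $\I[v_1,\dots,\widehat{v_i},\dots,v_n]$. The total sign is $(-1)^{n-1}(-1)^{n-i}(-1)^{j-1}=(-1)^{i+j}$.
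\end{proof}

\subsection{Generating $\St^2(V)$ as an abelian group}
Fix a nonzero linear functional $h\colon V\to F$ with kernel $H$. Call a word \emph{sorted} if its letters contained in $H$ precede all its other letters.

\begin{lemma}\label{lem:sorted}\,
\begin{enumerate}[(i)]
\item An element of $\St^2(V)$ is determined by the coefficients of the sorted words in its symbol.
\item If $v_1,\dots,v_m\in h^{-1}(1)$ are linearly independent, then the only sorted word in $s(\I[v_1,\dots,v_m])$ is $v_1|\cdots|v_m$, and its coefficient is $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose $z$ vanishes on sorted words. We show $z(w)=0$ by induction, first on the number of letters of $w$ in $H$ and then on the sum of their positions. An unsorted word has the form $\cdots|L|M|\cdots$ with $L\not\subset H$ and $M\subset H$. Apply Lemma \ref{lem:symbol} (iv) to $P=L+M$. As $P\cap H=M$, the terms with $L'\neq M$ have fewer letters in $H$ and vanish. This leaves $z(\cdots|L|M|\cdots)=z(\cdots|M|L|\cdots)=0$.

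For (ii), the last letter of a sorted word of $Fv_1+\dots+Fv_m$ is not in $H$. In Lemma \ref{lem:recursion} this leaves only the term $s(\I[v_1,\dots,v_{m-1}])|v_m$, and we conclude by induction.
\end{proof}

\begin{proposition}\label{prop:generation}\,
\begin{enumerate}[(i)]
\item For a basis $v$ of $V$, the product $\I[v_1,\dots,v_k]\cdot\I[v_{k+1},\dots,v_n]$ is the sum of the elements $\I[u]$ over all shuffles $u$ of $(v_1,\dots,v_k)$ and $(v_{k+1},\dots,v_n)$.
\item If $V$ is a finite-dimensional subspace of $F[t]$, then $\St^2(V)$ is generated by the elements $\I[v]$, for $v$ a basis of $V$ consisting of monic polynomials.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), choose $h$ with $h(v_i)=1$ for all $i$. By Lemmas \ref{lem:symbol} (ii) and \ref{lem:sorted} (ii), the sorted words have the same coefficients on both sides. Now apply Lemma \ref{lem:sorted} (i).

For (ii), let $h$ be the coefficient of the highest power of $t$ occurring in $V$, and let $z\in\St^2(V)$. Every sorted word is uniquely of the form $w|v_1|\cdots|v_m$, where $m\geq1$, $h(v_i)=1$, and $w$ is a word of a subspace $A\subseteq H$. By Lemma \ref{lem:symbol} (iii) there are elements $z_{A,v}\in\St^2(A)$, almost all zero, with $z_{A,v}(w)=z(w|v_1|\cdots|v_m)$. Comparing sorted words again gives
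\[z=\sum_{A,v}z_{A,v}\cdot\I[v_1,\dots,v_m].\]
The $v_i$ are monic, so the claim follows from (i) by induction on $\dim V$.
\end{proof}

\section{Theorem A: the presentation}\label{sec:A}

We now compute the class in $\A_n\coloneqq\A_n(F)$ of an arbitrary element of the double Steinberg module from its symbol, and deduce Theorem \ref{thm:A}.

\begin{notation}
For a basis $v$ of $V$ write ${\wedge}v=v_1\wedge\dots\wedge v_n\in\det V$. Given $z\in\St^2(V)$ and $0\neq\omega\in\det V$, let $\cl(z,\omega)\in\A_n$ be the class of $gz$, where $g\colon V\to F^n$ is any isomorphism taking $\omega$ to $e_1\wedge\dots\wedge e_n$. We let $\gen a\in\Lambda$ act on $\A_n$ through any matrix of determinant $a^{-1}$, so that $\cl(z,a\omega)=\gen a\cl(z,\omega)$. The element
\[\gamma_n\coloneqq\cl(\I[v],{\wedge}v)\]
does not depend on $V$ or $v$. We \emph{define} $J_n\subseteq\Lambda$ to be its annihilator; the proof of Theorem \ref{thm:A} will show that this agrees with the notation of the introduction.
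\end{notation}

Scalar matrices act trivially on $\St^2(F^n)$, so
\begin{equation}\label{eq:powers}
\gen{a^n}-1\in J_n\quad\text{for all }a\in F^\times.
\end{equation}
Since $\A_1=\Z$, we have $J_1=\aug$. The product $\A_k\otimes\A_{n-k}\to\A_n$ is $\Lambda$-bilinear, and the Gaussian binomial coefficient counts shuffles by their number of inversions. Hence Proposition \ref{prop:generation} (i) gives
\begin{equation}\label{eq:product}
\gamma_k\gamma_{n-k}=\binom nk_\epsilon\gamma_n,\qquad\text{and therefore}\qquad\binom nk_\epsilon J_k\subseteq J_n.
\end{equation}
The first equation is a form of the product formula of \cite[Section 2.3]{ACKSS}.

\begin{definition}
For an $n$-dimensional subspace $V\subset F[t]$, an element $z\in\St^2(V)$, and $0\neq\omega\in\det V$, put
\[\rho(z,\omega)\coloneqq\sum_uz(u_1|\cdots|u_n)\,\gen{\omega/{\wedge}u}\in\Lambda,\]
where $u$ runs over the ordered bases of $V$ consisting of monic polynomials.
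\end{definition}

\begin{lemma}\label{lem:rho}
For any basis $v$ of $V\subset F[t]$ we have $\rho(\I[v],{\wedge}v)=R(v_1,\dots,v_n)$. If all $v_i$ are monic, this equals $1$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:wedge}
{\wedge}v=(-1)^{n-i}\,v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_n\wedge(v_i-v_{i\pm1}),
\end{equation}
and $v_i-v_{i\pm1}$ is its leading coefficient times the monic polynomial on the same line. So Lemma \ref{lem:recursion} shows that $\rho(\I[v],{\wedge}v)$ satisfies the recursion \eqref{eq:R}. If all $v_i$ are monic, then by induction
\[R(v_1,\dots,v_n)=\sum_{i=1}^n\epsilon^{n-i}\gen{v_i-v_{i+1}}-\sum_{i=2}^n\epsilon^{n-i+1}\gen{v_{i-1}-v_i}=\gen{v_n}=1.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:class}
For $V\subset F[t]$ of dimension $n$ and all $z$ and $\omega$, we have $\cl(z,\omega)=\rho(z,\omega)\,\gamma_n$. In particular $\A_n\cong\Lambda/J_n$.
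\end{proposition}

\begin{proof}
Both sides are additive in $z$, and are multiplied by $\gen a$ when $\omega$ is multiplied by $a$. By Proposition \ref{prop:generation} (ii) we may thus take $z=\I[v]$ and $\omega={\wedge}v$ for a monic basis $v$. Then both sides are $\gamma_n$ by Lemma \ref{lem:rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $J'$ be the ideal generated by the elements $R(x_1,\dots,x_n)-1$ for distinct nonzero $x_i\in F[t]$, and let $J''\subseteq J'$ be the ideal generated by those with $x_i\in F^\times$. The substitution
\begin{equation}\label{eq:perturb}
x_i\longmapsto t^nx_i+t^{i-1}
\end{equation}
makes the $x_i$ linearly independent, and does not change the leading coefficients of the $x_i$ or of their differences. So Lemma \ref{lem:rho} and Proposition \ref{prop:class} give $\gamma_n=R(x_1,\dots,x_n)\gamma_n$. Hence $J'\subseteq J_n$.

For the converse, identify $F^n$ with a subspace of $F[t]$ and put $\omega=e_1\wedge\dots\wedge e_n$. By Lemma \ref{lem:rho}, the homomorphism $\rho(-,\omega)\colon\St^2(F^n)\to\Lambda/J'$ is given by
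\begin{equation}\label{eq:inverse}
\I[v]\longmapsto\gen{\det v}^{-1}
\end{equation}
for every basis $v$. The $\I[v]$ generate $\St^2(F^n)$, so this map is $\SL_n(F)$-invariant. The induced map $\A_n\to\Lambda/J'$ sends $\gen a\gamma_n$ to $\gen a$. Hence $J_n\subseteq J'$.

If $F$ is infinite, the same argument gives $J_n\subseteq J''$ once we know that \eqref{eq:inverse} is well defined with values in $\Lambda/J''$. Suppose that $\sum_jm_j\I[v^j]=0$ for finitely many bases $v^j$ and integers $m_j$. As $F$ is infinite, there is a functional $h$ such that $h(v^j_1),\dots,h(v^j_n)$ are distinct and nonzero for each $j$. Define $\rho_h$ in the same way as $\rho$, but summing over the bases contained in $h^{-1}(1)$. The proof of Lemma \ref{lem:rho}, with $h$ in place of the leading coefficient, gives
\[0=\sum_jm_j\,\rho_h(\I[v^j],\omega)=\sum_jm_j\gen{\det v^j}^{-1}R\big(h(v^j_1),\dots,h(v^j_n)\big)\equiv\sum_jm_j\gen{\det v^j}^{-1}\pmod{J''}.\qedhere\]
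\end{proof}

\begin{example}\label{ex:rank2}
Let $a,b,c$ be the leading coefficients of $x_1$, $x_2-x_1$, $x_2$. Then $R(x_1,x_2)=\gen{ac}+\gen{bc}-\gen{ab}$. The possibilities are $c\in\{a,b\}$, $c=a+b$, and $b=-a$. They give the relation $\gen{c^2}=1$, Witt's relation, and the relation $\gen u+\gen{-u}=1+\epsilon$, which also holds in $\GW(F)$. By Witt's presentation \cite[Theorem 2.9.4]{Sch}, $J_2$ is the kernel of $\Lambda\to\GW(F)$ for every field $F$.
\end{example}

\section{Theorem B: comparing ranks}

To compare the ideals $J_n$ we write $R(x_1,\dots,x_n)$ as a matrix entry of the $n$th power of an operator, and apply the binomial theorem to that operator.

\subsection{The deletion operator}
Let $S$ be a commutative ring with an element $\epsilon$ of square $1$. An \emph{array} is a family $c=(c_{ij})$ in $S$, indexed by $1\leq i\neq j\leq n+1$, with $c_{ji}=\epsilon c_{ij}$. Consider the free $S$-module with basis $\e_T$, for $T\subseteq\{1,\dots,n\}$. For $i\in T$, let $i^+$ be the next element of $T\cup\{n+1\}$ and $i^-$ the previous element of $T$. We call these the \emph{neighbours} of $i$, and omit any term involving $i^-$ when $i=\min T$. Define operators
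\[\partial_c\,\e_T\coloneqq\sum_{i\in T}\epsilon^{\#\{j\in T\mid j>i\}}(c_{i,i^+}-c_{i,i^-})\,\e_{T\setminus\{i\}},\qquad N\e_T\coloneqq\e_{T\setminus\{\min T\}},\qquad N\e_\varnothing\coloneqq0.\]
Note that $\partial_c$ is linear in $c$. Distinct nonzero $x_1,\dots,x_n\in F[t]$, together with $x_{n+1}=0$, give the array $c_{ij}=\gen{x_i-x_j}$ in $\Lambda$. We denote its operator by $\partial_x$. Then \eqref{eq:R} says that
\begin{equation}\label{eq:power}
\partial_x^{|T|}\e_T=R(x_T)\,\e_\varnothing,
\end{equation}
where $x_T$ is the subsequence indexed by $T$.

\begin{lemma}\label{lem:commute}
For every array $c$ we have $N\partial_c=\partial_cN$.
\end{lemma}

\begin{proof}
Both sides annihilate $\e_T$ if $|T|\leq1$. Otherwise let $i<j$ be the two smallest elements of $T$. Then $(N\partial_c-\partial_cN)\e_T=(\epsilon^{|T|-1}c_{ij}-\epsilon^{|T|-2}c_{ji})\,\e_{T\setminus\{i,j\}}=0$.
\end{proof}

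The following is the key step. For the entries in the row of $\e_\varnothing$ it restates the relations of Theorem \ref{thm:A}.

\begin{proposition}\label{prop:congruence}
For every $d\geq1$, all matrix entries of $\partial_x^d-N^d$ lie in $J_d$.
\end{proposition}

\begin{proof}
By \eqref{eq:perturb} we may assume that the $x_i$ are linearly independent. After passing to a subsequence, it suffices to consider the coefficient $\lambda$ of $\e_{T'}$ in $\partial_x^d\e_T$, where $T=\{1,\dots,n\}$ and $|T'|=n-d$. Let $V$ and $A$ be the spans of $x_T$ and $x_{T'}$.

Applying Lemma \ref{lem:recursion} $d$ times, we find that the part of $s(\I[x_T])$ whose first $n-d$ letters span $A$ is $s(\I[x_{T'}])|W$. Here $W$ is a signed sum of words, indexed by the ways of deleting the elements of $T\setminus T'$ one at a time and choosing a current neighbour $i^\pm$ of each element $i$ when it is deleted. Such a deletion contributes the letter $x_i-x_{i^\pm}$ and the sign $\pm$, and the letters are written from right to left.

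For a complement $B$ of $A$ in $V$, let $W_B$ be the part of $W$ consisting of words of $B$. By Lemma \ref{lem:sorted} (ii), the word $x_{T'}$ has coefficient $1$ in $s(\I[x_{T'}])$. Hence $W_B=s(z_B)$ for some $z_B\in\St^2(B)$, by Lemma \ref{lem:symbol} (iii). Define $\omega_B\in\det B$ by $({\wedge}x_{T'})\wedge\omega_B={\wedge}x_T$. Applying \eqref{eq:wedge} at each deletion gives $\lambda=\sum_B\rho(z_B,\omega_B)$.

We denote images in $V/A$ by bars. All $\omega_B$ have the same image $\bar\omega\in\det(V/A)$, so Proposition \ref{prop:class} yields
\[\lambda\gamma_d=\sum_B\cl(z_B,\omega_B)=\cl(\bar z,\bar\omega),\qquad\text{where }\bar z\coloneqq\sum_B\bar z_B\in\St^2(V/A).\]
The symbol of $\bar z$ is $\overline W$, and it determines $\bar z$ by Lemma \ref{lem:symbol} (i). There are two cases.

Suppose first that $T'\neq\{d+1,\dots,n\}$. Then some element of $T\setminus T'$ is greater than $\min T'$. In a given order of deletion, let $i$ be the last such element to be deleted. At that moment it has two neighbours, both in $T'\cup\{n+1\}$, so $x_i-x_{i^+}\equiv x_i-x_{i^-}$ modulo $A$. Changing the choice of neighbour of $i$ is therefore a sign-reversing involution on the terms of $\overline W$. Thus $\bar z=0$ and $\lambda\in J_d$.

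Suppose next that $T'=\{d+1,\dots,n\}$. Since $\bar x_{d+1}=0$, Lemma \ref{lem:recursion} shows that $\bar z=\I[\bar x_1,\dots,\bar x_d]$. Moreover $\bar\omega=(-1)^{d(n-d)}\bar x_1\wedge\dots\wedge\bar x_d$. Thus $\lambda\gamma_d=\epsilon^{d(n-d)}\gamma_d=\gamma_d$ by \eqref{eq:powers}, and $\lambda-1\in J_d$.
\end{proof}

\subsection{Inclusions between the ideals $J_n$}
We write $[m]=1+X+\dots+X^{m-1}$, and $\binom nk_X$ for the Gaussian binomial coefficient.

\begin{lemma}\label{lem:gauss}
If $d\mid n$, the ideal of $\Z[X]/(X^2-1)$ generated by the $\binom nk_X$ with $k\mid d$ contains the polynomial $[n]/[d]$.
\end{lemma}

\begin{proof}
For $k\mid d$ we have $\binom nk_X=\frac{[n]}{[d]}f_k$, where $f_k=\frac{[d]}{[k]}\binom{n-1}{k-1}_X\in\Z[X]$. It suffices to show that no maximal ideal $(p,X\mp1)$ contains all the $f_k$. If $k$ is a power of $p$ dividing $n$, then $\binom{n-1}{k-1}=\prod_{0<j<k}\frac{n-j}j$ is prime to $p$. Hence $f_k(1)=\frac dk\binom{n-1}{k-1}$ is prime to $p$ for $k=p^{\nu_p(d)}$. It remains to treat $X=-1$ with $p$ odd. If $d$ is odd then $f_1(-1)=1$. If $d$ is even and $k=2p^{\nu_p(d)}$, then $f_k(-1)=\frac dk\binom{n/2-1}{k/2-1}$ is prime to $p$.
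\end{proof}

\begin{theorem}\label{thm:ideals}
For all $a,b,d,m\geq1$ we have $J_a+J_b=J_{\gcd(a,b)}$ and
\[\big(1+\epsilon^d+\dots+\epsilon^{d(m-1)}\big)J_d\ \subseteq\ J_{dm}\ \subseteq\ \sum_{k=1}^m\binom mkJ_d^k.\]
In particular, $mJ_d\subseteq J_{dm}$ whenever $d\equiv dm\pmod2$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:congruence} gives $\partial_x^{a+b}\equiv\partial_x^aN^b$ modulo $J_b$. By \eqref{eq:power} this implies
\[R(x_1,\dots,x_{a+b})\equiv R(x_{b+1},\dots,x_{a+b})\pmod{J_b}.\]
Every sequence of $a$ distinct nonzero polynomials occurs on the right. So Theorem \ref{thm:A} gives $J_{a+b}+J_b=J_a+J_b$, and the Euclidean algorithm proves the first claim. In particular $J_d\subseteq J_k$ whenever $k\mid d$.

Put $n=dm$. For $k\mid d$ we now have $\binom nk_\epsilon J_d\subseteq\binom nk_\epsilon J_k\subseteq J_n$ by \eqref{eq:product}, so the left inclusion follows from Lemma \ref{lem:gauss}. For the right inclusion, put $D=\partial_x^d-N^d$. It has entries in $J_d$ and commutes with $N$ by Lemma \ref{lem:commute}, so
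\[\partial_x^n-N^n=\sum_{k=1}^m\binom mkD^kN^{d(m-k)}.\]
Applying this to $\e_{\{1,\dots,n\}}$ shows that $R(x_1,\dots,x_n)-1\in\sum_k\binom mkJ_d^k$. For the last claim, either $d$ is even and $\epsilon^d=1$, or $n$ is odd and $\epsilon-1\in J_n$ by \eqref{eq:powers}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The nilpotence statement will follow from a description of the prime ideals of $\A_n$.

\begin{proposition}\label{prop:characters}
Let $K$ be a field and $\chi\colon F^\times\to K^\times$ a character, extended to a ring homomorphism $\Lambda\to K$. Then $\chi(J_n)=0$ if and only if either $\chi$ is trivial, or $n$ is even and $\chi$ is the sign character of an ordering of $F$.
\end{proposition}

\begin{proof}
The trivial character annihilates $J_1\supseteq J_n$. A sign character factors through the signature on $\GW(F)$, so it annihilates $J_2$, which contains $J_n$ for $n$ even.

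Conversely, suppose $\chi(J_n)=0$. Put $\delta=\gcd(n,2)$. Let $r$ be the largest power of the characteristic of $K$ dividing $n/\delta$, with $r=1$ in characteristic zero, and put $d=\delta r$. Then $d\equiv n\pmod 2$ and $n/d$ is invertible in $K$, so $\chi(J_d)=0$ by Theorem \ref{thm:ideals}. By \eqref{eq:powers} we get $\chi^d=1$, and hence $\chi^\delta=1$. We may thus assume that $\delta=2$ and that $K$ does not have characteristic $2$. If $\chi(-1)=1$, then $(1+\epsilon^r)J_r\subseteq J_d$ gives $\chi(J_r)=0$, so $\chi^r=1$ and $\chi$ is trivial.

If $\chi(-1)=-1$, we must show that $\ker\chi$ is closed under addition. Otherwise there are $a,b\in F^\times$ with $\chi(a)=\chi(b)=1$ and $\chi(a+b)=-1$; note that $a+b=0$ is impossible when $\chi(a)=\chi(b)$. For $1\leq i\leq d$ put
\[x_i=at^d+t^{d-i}\quad\text{for $i$ odd},\qquad x_i=(a+b)t^d+t^{d-i}\quad\text{for $i$ even}.\]
For $\alpha,\beta\in\{\pm1\}$, consider the array in $K$, with $\epsilon=-1$, given by $c_{ij}=\chi(\gen{x_i-x_j})$ for $i,j\leq d$, by $c_{i,d+1}=\alpha$ for $i$ odd, and by $c_{i,d+1}=\beta$ for $i$ even. Its operator has the form
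\[\partial_{\alpha,\beta}=\partial'+\alpha\tau_1+\beta\tau_2.\]
Here $\partial'$ does not depend on $\alpha$ or $\beta$, and $\tau_1$ (resp.\ $\tau_2$) sends $\e_T$ to $\e_{T\setminus\{\max T\}}$ if $\max T$ is odd (resp.\ even) and to zero otherwise. The operator $\partial_{1,-1}$ is the image of $\partial_x$ under $\chi$.

The entries $c_{ij}$ with $i,j\leq d$ are those of a total order in which all even indices lie above all odd ones. In the three cases $(\alpha,\beta)\neq(1,-1)$ this order extends to the index $d+1$, by placing it below, between, or above the two blocks. In these cases $c_{ij}=\operatorname{sgn}(y_i-y_j)$ for distinct real numbers $y_i$ with $y_{d+1}=0$. The sign character of $\mathbb R$ annihilates the ideal $J_2$ of $\Z[\mathbb R^\times]$, so Proposition \ref{prop:congruence} for the field $\mathbb R$ gives $\partial_{\alpha,\beta}^2=N^2$. On the other hand $\sum_{\alpha,\beta}\alpha\beta\,\partial_{\alpha,\beta}^2=4(\tau_1\tau_2+\tau_2\tau_1)$. Therefore
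\[D\coloneqq\partial_{1,-1}^2-N^2=-4(\tau_1\tau_2+\tau_2\tau_1),\]
which sends $\e_{\{1,\dots,2j\}}$ to $-4\,\e_{\{1,\dots,2j-2\}}$. Since $D$ commutes with $N$, the choice of $r$ gives $\partial_{1,-1}^d=N^d+D^r$. Hence $\chi(R(x_1,\dots,x_d))=1+(-4)^r\neq1$, contradicting $\chi(J_d)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first half of (i) is in Theorem \ref{thm:ideals}. If $a\equiv b\pmod2$, then $l=\operatorname{lcm}(a,b)$ has the same parity. So $(J_a\cap J_b)/J_l$ is annihilated by the coprime integers $l/a$ and $l/b$, and is zero.

For (ii), put $\delta=\gcd(n,2)$. The ring $\Lambda/J_\delta$ is $\Z$ or $\GW(F)$, by Example \ref{ex:rank2}. The kernel $J_\delta/J_n$ is annihilated by $n/\delta$, by Theorem \ref{thm:ideals}. By Proposition \ref{prop:characters} it lies in every prime ideal of $\Lambda/J_n$, so it is nil.

Part (iii) is the right inclusion of Theorem \ref{thm:ideals} for $d=1$, together with the isomorphism $\Lambda/(n\aug+\aug^2)\cong\Z\oplus F^\times/(F^\times)^n$.
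\end{proof}

\section{Theorem C: finite and local fields}

\subsection{Proof of Theorem \ref{thm:C} (i)}
Let $\theta=\gen g$ for a generator $g$ of $\F_q^\times$, and put $y=\theta-1$, so that $\aug=(y)$. As $\Lambda$ is a finitely generated abelian group, we may localise everything at a prime $p$. Put $\nu=\nu_p(n)$ and
\[L\coloneqq\big(p^{\nu-i}(\theta^{p^i}-1)\mid0\leq i\leq\nu\big)\subseteq\Lambda_{(p)}.\]
We claim that $L\subseteq J_n\subseteq\sum_k\binom nk\aug^k\subseteq L$. The middle inclusion is Theorem \ref{thm:B} (iii).

For the first inclusion, note that $\theta^{p^i}-1\in J_{p^i}$. By Theorem \ref{thm:ideals}, the $i$th generator of $L$ therefore lies in $J_n$ provided that $\epsilon^{p^i}\equiv1$ modulo $J_n$. This is clear if $n$ is odd, or if $p=2$ and $i\geq1$. It also holds if $p$ is odd. Indeed, $\F_q$ has no ordering, so $\epsilon-1$ is nilpotent modulo $J_n$ by Proposition \ref{prop:characters}, while $(\epsilon-1)^2=-2(\epsilon-1)$ and $2$ is invertible. The remaining case is $p=2$, $i=0$, and $n$ even. Here $2y\in J_2$, because $\GW(\F_q)\cong\Z\oplus\F_q^\times/(\F_q^\times)^2$ via rank and determinant. So $ny\in\frac n2J_2\subseteq J_n$.

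For the last inclusion, recall that $k\binom mk=m\binom{m-1}{k-1}$ implies $\nu_p\binom mk\geq\nu_p(m)-\nu_p(k)$. In the expansion
\[p^{\nu-i}(\theta^{p^i}-1)=p^{\nu-i}y^{p^i}+\sum_{0<k<p^i}p^{\nu-i}\binom{p^i}ky^k,\]
the $k$th term of the sum is thus a multiple of $p^{\nu-j}y^{p^j}$ for $j=\nu_p(k)<i$. By induction, $p^{\nu-i}y^{p^i}\in L$ for $0\leq i\leq\nu$. Finally $\binom nky^k$ is a multiple of $p^{\nu-j}y^{p^j}$ for $j=\min(\nu,\nu_p(k))$. This proves the claim.

It remains to find the additive structure. With $\mu=\nu_p(\gcd(n,q-1))$, the relations $\theta^{q-1}=\theta^{p^\nu}=1$ are equivalent to $\theta^{p^\mu}=1$. The ring $\Z_{(p)}[\theta]/(\theta^{p^\mu}-1)$ has a basis consisting of $1$ and the elements
\[\theta^j(\theta^{p^i}-1),\qquad0\leq i<\mu,\quad0\leq j<p^{i+1}-p^i,\]
as these are monic of degrees $1,\dots,p^\mu-1$. The ideal $(\theta^{p^i}-1)$ is spanned by the basis elements of degree at least $p^i$. Hence
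\[\Lambda_{(p)}/L\cong\Z_{(p)}\oplus\bigoplus_{i=0}^{\mu-1}(\Z/p^{\nu-i})^{p^{i+1}-p^i},\]
which is the stated formula after shifting $i$ by one.\qed

\subsection{Proof of Theorem \ref{thm:C} (ii)}
We need one more commutation relation between deletion operators.

\begin{lemma}\label{lem:skew}
Let $\alpha$ and $\beta$ be arrays such that, for distinct $i,j,k$, we have $\alpha_{ki}=\alpha_{kj}$ whenever $\beta_{ij}\neq0$. Then $\partial_\beta\partial_\alpha=\epsilon\,\partial_\alpha\partial_\beta$.
\end{lemma}

\begin{proof}
We compare the matrix entries from $\e_T$ to $\e_{T\setminus\{i,j\}}$, for $i<j$ in $T$. If $i$ and $j$ are not neighbours, then deleting one does not change the neighbours of the other, and reversing the order of deletion only introduces a factor $\epsilon$. Otherwise put $a=i^-$ and $b=j^+$. The entry of $\partial_\beta\partial_\alpha$ is
\[\epsilon(\alpha_{ij}-\alpha_{ia})(\beta_{jb}-\beta_{ja})+(\alpha_{jb}-\alpha_{ji})(\beta_{ib}-\beta_{ia}).\]
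Expanding, the entry of $\partial_\beta\partial_\alpha-\epsilon\,\partial_\alpha\partial_\beta$ is $Y(b)-Y(a)$, where
\[Y(k)=\epsilon\beta_{jk}(\alpha_{ij}-\alpha_{ik})+\beta_{ik}(\alpha_{jk}-\alpha_{ji})+\beta_{ij}(\alpha_{ik}-\alpha_{jk})\]
and all terms involving $a$ are omitted if $i=\min T$. Each summand of $Y(k)$ vanishes by hypothesis.
\end{proof}

Let $S$ be the ring on the right side of Theorem \ref{thm:C} (ii); taking $k=n$ shows that $\varpi^n=1$ in $S$. Choose a uniformiser $\pi$ and a set-theoretic section $\sigma$ of the residue map with $\sigma(0)=0$.

By Hensel's lemma, units with residue $1$ are $n$th powers. So $\gen a\mapsto\gen{\sigma(a)}$ defines a ring homomorphism $\Z[\kappa^\times]\to\A_n(F)$. It factors through $\A_n(\kappa)$, since applying $\sigma$ to the coefficients of polynomials over $\kappa$ carries the relations of Theorem \ref{thm:A} for $\kappa$ to relations for $F$. By \eqref{eq:powers} and \eqref{eq:product}, sending $\varpi$ to $\gen\pi$ extends it to a homomorphism $S\to\A_n(F)$. An inverse will be induced by
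\[\phi\colon\Z[F^\times]\longrightarrow S,\qquad\gen{u\pi^r}\longmapsto\gen{\bar u}\varpi^r\quad\text{for $u$ a unit},\]
once we show that $\phi(R(x_1,\dots,x_n))=1$ for distinct $x_1,\dots,x_n\in F^\times$.

For $r\in\Z$, define an array in $S$ by $c^{(r)}_{ij}=\gen{\bar u}$ if $x_i-x_j=u\pi^r$ with $u$ a unit, and $c^{(r)}_{ij}=0$ otherwise. Let $\partial_r$ be its operator, so that $\phi(\partial_x)=\sum_r\varpi^r\partial_r$. For $r<r'$, the arrays $\alpha=c^{(r)}$ and $\beta=c^{(r')}$ satisfy the hypothesis of Lemma \ref{lem:skew}, by the ultrametric inequality. The multinomial theorem for $\epsilon$-commuting operators gives
\[\phi(\partial_x)^n=\sum_{\sum_rk_r=n}\binom n{(k_r)_r}_\epsilon\ \prod_r\varpi^{rk_r}\partial_r^{k_r},\]
with the product taken in increasing order of $r$. The Gaussian multinomial coefficient is a multiple of $\binom n{k_r}_\epsilon$ for each $r$. So the defining relations of $S$ allow us to remove all powers of $\varpi$, and $\phi(\partial_x)^n=(\sum_r\partial_r)^n$.

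Finally, choose $M$ at least as large as the valuations of all $x_i-x_j$ with $1\leq i<j\leq n+1$. Write $x_i\equiv\sum_{r\leq M}\sigma(a_{i,r})\pi^r$ modulo $\pi^{M+1}$, and put $\tilde x_i=\sum_{r\leq M}a_{i,r}t^{M-r}\in\kappa[t]$. These polynomials are distinct and nonzero, and $\sum_rc^{(r)}_{ij}=\gen{\tilde x_i-\tilde x_j}$. By \eqref{eq:power} and Theorem \ref{thm:A} for $\kappa$, we conclude that $\phi(R(x_1,\dots,x_n))=R(\tilde x_1,\dots,\tilde x_n)=1$ in $S$.\qed

\section{Theorem D: indecomposables}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The case $n=1$ is clear, so let $n\geq2$. By \eqref{eq:product} we have $Q_n(F)=\A_n/\mathfrak b$, where $\mathfrak b$ is the ideal generated by the $\binom nk_\epsilon$ with $0<k<n$. Each $\binom nk_X$ with $0<k<n$ is divisible by the cyclotomic polynomial $\Phi_n(X)$, so $\mathfrak b\subseteq(\Phi_n(\epsilon))$. For each prime $p\mid n$, Lemma \ref{lem:gauss} with $d=n/p$ shows that $\mathfrak b$ contains
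\[b_p\coloneqq1+\epsilon^{n/p}+\dots+\epsilon^{(p-1)n/p}.\]
Recall that $\epsilon=1$ in $\A_n$ for $n$ odd. Hence $b_p=p$ in $\A_n$, except that $b_2=1+\epsilon$ when $n\equiv2\pmod4$.

If $n$ is a power of $p$, then $b_p=\Phi_n(\epsilon)$ and so $\mathfrak b=(b_p)$. This gives the second and third lines. If $n=2p^\nu>2$ with $p$ odd, then $\mathfrak b\supseteq(p,1+\epsilon)$, with equality because $\Phi_n(-1)=p$. In every other case $\mathfrak b$ contains two distinct primes, so it is the unit ideal.

The ring $\A_n/(p)$ surjects onto $\Z/p$, so it is nonzero. For $n$ even and $p$ odd, the ring $\A_n/(p,1+\epsilon)$ is nonzero if and only if $J_n$ is annihilated by a character $\chi$ with values in a field of characteristic $p$ and with $\chi(-1)=-1$. By Proposition \ref{prop:characters}, this happens if and only if $F$ admits an ordering.
\end{proof}

\end{document}
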